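\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{Non-saturating and linear magnetoresistance in the bulk of
inhomogeneous conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bulk magnetoresistance of the infinite Parish--Littlewood
network of four-terminal resistors grows without bound, for a wide class of
continuous disorder of any strength. We then determine the strong-field
behaviour of a continuous film made of hexagonal grains with independent Hall
coefficients. Its magnetoresistance saturates if and only if one value of the
Hall coefficient covers more than half of the area. If every value covers less
than half, the magnetoresistance is asymptotically linear, and neither the
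slope of the resistivity nor the effective Hall coefficient depends on the
local resistivities. Both are found in closed form for several multi-component
mixtures.
\end{abstract}

\maketitle

\section{Introduction}

When a conducting film is inhomogeneous only on scales well above the mean free
path, its response to a perpendicular magnetic field $H$ is fixed by
\begin{equation}\label{ohm}
 {\bf E}=\rho\,{\bf j}-Hh\,J{\bf j},\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
together with $\nabla\cdot{\bf j}=0$ and $\nabla\times{\bf E}=0$. Here $\rho$ is
the local resistivity, $\mu$ the mobility and $h=\rho\mu$ the Hall coefficient.
The bulk tensor is defined by $\av{\bf E}=\hat\rho_{\rm eff}\av{\bf j}$. Its
component $\rho_{xx}$ along the mean current is the Joule heat per unit area at
unit mean current. In a uniform film $\rho_{xx}$ does not depend on $H$.

The doped silver chalcogenides, by contrast, have a resistance that rises
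linearly up to very high fields~\cite{silver}. Parish and
Littlewood~\cite{PL03,PL05} attributed this to strong inhomogeneity, which they
modelled by a random network of four-terminal disks. They argued that the
network generically has a non-saturating, linear magnetoresistance. Their
analytical criterion concerns networks of fixed size, and their evidence for
large random networks is numerical. Moreover, as they showed, the electrodes
produce a linear response even without disorder. A statement about the bulk
requires the size to be taken to infinity before the field.

The other literature falls into two groups. The first is numerical or
approximate. Simulations that avoid the electrodes support a linear bulk
law~\cite{HPR,KOW,RLLPA} and agree with effective-medium theory~\cite{RLLPA}.
Kisslinger, Ott and Weber~\cite{KOW} also observed that the slope responds to
disorder in carrier density rather than in mobility. For smooth disorder,
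however, scaling arguments give $H^{10/13}$~\cite{smooth}, so linearity cannot
be taken for granted. The second group is exact and rests on
duality~\cite{Dykhne,Milton}. It gives a linear law for two interchangeable
phases in equal proportions~\cite{Dykhne,GS,MB}, and it extends to more phases
when their parameters are specially related~\cite{BK}. There are also bounds
valid for all microstructures~\cite{BM}, but these cannot force growth, since
some microstructures saturate.

Thus, to our knowledge, unbounded growth has not been established for the
random disk network, and the linear law has been derived for random mixtures
only at self-dual points. In this paper we prove the former, and we derive the
latter for a generic mixture, with a criterion for when it holds.

Section~\ref{models} defines the two models and states the results.
Section~\ref{disks} treats the disk network. We examine a single junction of
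grains in Sec.~\ref{junction} and use it to solve the infinite film in
Sec.~\ref{large}. Diffuse grain boundaries and electrodes are considered in
Sec.~\ref{boundary}, and Sec.~\ref{conc} concludes.

\section{Models and results}\label{models}

\subsection{Disk network}

The disks of Ref.~\onlinecite{PL05} form a square array, and disk $p$ has a
resistance scale $s_p>0$ and a mobility $\mu_p$. We enforce current conservation
by assigning a loop current $\psi(x)$ to each void $x\in\mathbb Z^2$ between the
disks. If $\psi_1,\dots,\psi_4$ are the loop currents around disk $p$, put
\[
 X_p\psi=(\psi_1-\psi_3,\ \psi_2-\psi_4),\qquad
 Y_p\psi=\psi_1-\psi_2+\psi_3-\psi_4 .
\]
Appendix~\ref{appA} shows that Kirchhoff's voltage law reads $B(\phi,\psi)=0$
for every finitely supported $\phi$, where
\begin{align}
 B(\phi,\psi)&=\sum_p\big[S_p(\phi,\psi)+Hh_p\,X_p\phi\cdot JX_p\psi\big],
 \label{B}\\
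 S_p(\phi,\psi)&=s_p\big(\alpha_+X_p\phi\cdot X_p\psi
                 +\alpha_-Y_p\phi\,Y_p\psi\big).\nonumber
\end{align}
Here $h_p=\pi s_p\mu_p/2$, and $\alpha_\pm>0$ are geometrical constants. We
write $S=\sum_pS_p$. To inject a uniform unit current into an $L\times L$
network, we set $\psi=\xi\cdot x$ on its boundary, with $|\xi|=1$. The bulk
resistivity $\rho_{xx}(H)$ is the limit as $L\to\infty$ of the mean dissipation
per disk.

\medskip\noindent
{\bf Theorem 1.} {\it Let $\{s_p\}$ and $\{\mu_p\}$ be two independent families
of independent, identically distributed variables. Suppose that $s_p$ has finite
mean and is either constant or continuously distributed. Suppose that $\mu_p$
has finite variance and a density that is bounded away from zero on some open
interval $I$. Then $\rho_{xx}(H)$ exists and increases to infinity with $|H|$.}
\medskip

This includes the disorder of Ref.~\onlinecite{PL05}, where $\mu_p$ is Gaussian
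and $s_p$ is the square of a Gaussian, for every mean mobility and every nonzero
width.

\subsection{Mosaic of grains}

The disk impedance assumes that current enters each terminal uniformly. This
neglects the distortion of current at an interface between different
conductors, whose full treatment was left open in Ref.~\onlinecite{PL05}. Our
second model retains it, by solving Eq.~(\ref{ohm}) without approximation.

We tile the plane with regular hexagonal grains whose centres are a unit
distance apart. In grain $x$ the Hall coefficient is a constant $h_x$, and the
$h_x$ are independent, identically distributed and bounded. The resistivity
$\rho({\bf r})$ lies between two positive constants and is stationary and
ergodic, jointly with $h$, under lattice translations. It is otherwise
arbitrary: it may vary inside grains and be correlated with $h$. Let
\[
 f=\max_t\,{\rm Prob}(h_x=t)
\]
be the largest area fraction of a single value. Continuous distributions have
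$f=0$.

\medskip\noindent
{\bf Theorem 2.} {\it As $H\to\infty$, the mosaic behaves as follows.

(a) If $f<1/2$, there are numbers $\kappa>0$ and $h_*$, depending only on the
distribution of $h$, such that
\begin{equation}\label{main}
 \hat\rho_{\rm eff}/H\ \longrightarrow\
 \begin{pmatrix}\kappa&h_*\\-h_*&\kappa\end{pmatrix}.
\end{equation}

(b) If $f=1/2$, then $\rho_{xx}\to\infty$. If only one value $h_0$ has
probability $1/2$, the growth is sublinear: Eq.~(\ref{main}) holds with
$\kappa=0$ and $h_*=h_0$.

(c) If $f>1/2$, then $\rho_{xx}$ stays bounded.}
\medskip

The other possibility in (b), two values of probability $1/2$, contains the
self-dual mixture of Refs.~\onlinecite{Dykhne,GS}.

\subsection{Standard tools}

Brackets denote disorder averages, taken over a unit cell as well for continuum
fields, and $\|F\|_r=\av{|F|^r}^{1/r}$. Constants $C$ may change from line to
line. We use four standard facts.

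(F1) For each mean current, Eq.~(\ref{ohm}) has a unique stationary,
square-integrable solution in the mosaic. The mean product of a curl-free and a
divergence-free field of this kind is the product of their means~\cite{JKO}.

(F2) If a lattice function $F$ has stationary ergodic increments with zero mean
and finite norm $\|\cdot\|_{3/2}$, then almost surely
$\sum_{|x|\le L}|F(x)-c_L|^3=o(L^5)$ for suitable constants $c_L$. This follows
from the ergodic theorem and the compact embedding of $W^{1,3/2}$ in $L^3$ on a
disk.

(F3) If $F$ is itself stationary and its increments are integrable, they have
zero mean. To see this, truncate $F$.

(F4) For site percolation on the triangular lattice, cluster diameters have an
exponential tail below density $1/2$. At density $1/2$, every bounded set is
almost surely surrounded by both occupied and vacant circuits~\cite{perc}.

\section{Large disk networks}\label{disks}

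We prove Theorem 1 by contradiction. Saturation would force the limiting
currents to depend on each $h_p$ through a simple real pole, which must avoid
the allowed values of $h_p$. Four disks around a single void show that this is
impossible. The idea of varying one random parameter to expose a resonance comes
from localisation theory~\cite{SW}.

\subsection{The infinite network}

Let $\PP$ be the completion of the bounded stationary functions on the voids,
modulo constants, in the inner product $(\phi,\chi)=\av{S_p(\phi,\chi)}$. Bulk
current patterns have the form $\psi=\xi\cdot x+\chi$ with $\chi\in\PP$.

We have $X_p\phi\cdot JX_p\psi=\sum_i(\phi_{i+1}\psi_i-\phi_i\psi_{i+1})$, and
each term cancels against one from a neighbouring disk. Hence
\begin{equation}\label{null}
 \sum_pX_p\phi\cdot JX_p\psi=0
\end{equation}
for finitely supported $\phi$.

Since $s_p$ may be arbitrarily small and $\mu_p$ arbitrarily large, we need a
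cut-off function that avoids extreme disks. Call a disk bad if
$s_p\notin[1/K,K]$ or $|\mu_p|>K$. Group bad disks that share a void, and call a
maximal region covered or enclosed by one group a hole. For large $K$, hole
diameters have an exponential tail. Distinct holes share no void, and the rim of
each hole borders good disks.

Take a function $\eta$ that falls linearly from 1 at $|x|=L$ to 0 at $|x|=2L$,
and flatten it to a constant on each hole. It then varies only across disks
outside the holes, and there by at most $\ell_p/L$, where $\ell_p$ is stationary
and has all moments finite.

Given $\chi\in\PP$, replace its values inside each hole by one of its rim values.
The new increments are bounded by sums of increments along rims, so by
H\"older's inequality their norm $\|\cdot\|_{3/2}$ is at most
$C(\chi,\chi)^{1/2}$. Their mean is zero, because this is so for bounded
stationary $\chi$. Now apply (F2) and H\"older's inequality with exponents
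$6,3,2$. For any $\psi$ with stationary increments and finite mean dissipation,
and with the additive constant in $\chi$ suitably chosen,
\begin{equation}\label{cut}
 \sum_{|p|\le3L,\ p\ \text{outside holes}}
 \frac{\ell_p}{L}\,|\chi|\,|\nabla\psi|=o(L^2).
\end{equation}
Here $|\chi|$ and $|\nabla\psi|$ are the largest values around disk $p$. Thus,
on putting $\phi=\eta\chi$ in Eq.~(\ref{B}) or (\ref{null}), we may take $\eta$
outside $X_p$ and $Y_p$ at a cost $o(L^2)$. This has two consequences.

First, if $\chi\in\PP$ obeys Kirchhoff's law, then
$\sum_p\eta\,S_p(\chi,\chi)=o(L^2)$, and so $\chi=0$.

Second, take $\psi^k=x_k+\chi^k$ with $\chi^k\in\PP$, $k=1,2$, and let $\XX_p$ be
the $2\times2$ matrix with columns $X_p\psi^k$. By Eq.~(\ref{null}), the terms of
$\sum_p\eta\det\XX_p$ that contain some $\chi^k$ sum to $o(L^2)$. The remaining
term is $\pm2\sum_p\eta$. Therefore
\begin{equation}\label{det}
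 {\rm Prob}(\det\XX_p\ne0)>0 .
\end{equation}

Define an antisymmetric operator on bounded stationary functions by
$(\phi,T\chi)=\av{h_pX_p\phi\cdot JX_p\chi}$. This is possible because
$\av{s\mu^2}<\infty$. A vector orthogonal to the range of $1\pm T$ obeys
Kirchhoff's law at $H=\mp1$ and so vanishes. The closure of $T$, again written
$T$, is therefore skew-adjoint.

Let $\psi_0$ minimise the dissipation at $H=0$. It depends only on the $s_p$, so
$(\phi,b)=\av{h_pX_p\phi\cdot JX_p\psi_0}$ defines a vector $b\in\PP$, and
$\psi_0-\xi\cdot x$ lies in the domain of $T$. The unique bulk solution is
$\psi_H=\psi_0-H(1+HT)^{-1}b$. As $\psi_0$ is orthogonal to $\PP$, the
dissipation per disk is
\begin{equation}\label{spec}
 \rho_{xx}(H)=\rho_{xx}(0)+\int\frac{H^2\,d\sigma(\lambda)}{1+H^2\lambda^2},
\end{equation}
where $\sigma$ is the spectral measure of $iT$ for $b$. Representations of this
kind are familiar from advection-diffusion~\cite{AM}.

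Finite networks converge to this solution. Choose a bounded stationary $\chi$
close to $\psi_H-\xi\cdot x$ in the graph norm of $T$. Then
$B(\phi,\xi\cdot x+\chi)=S(\phi,\zeta)$ for all finitely supported $\phi$, with
$\zeta\in\PP$ as small as we please. Let $\psi^L$ solve the $L\times L$ problem,
and take $\phi=\psi^L-\xi\cdot x-\chi$ on interior voids and $\phi=0$ elsewhere.
Since $B(\phi,\phi)=S(\phi,\phi)$, the Cauchy--Schwarz inequality gives
$\av{S(\phi,\phi)}\le2L^2(\zeta,\zeta)+O(L)$. Hence
\begin{equation}\label{finite}
 L^{-2}\sum_p\av{S_p(\psi^L-\psi_H,\psi^L-\psi_H)}\to0 .
\end{equation}
So $\rho_{xx}$ exists, is given by Eq.~(\ref{spec}), and is nondecreasing in
$|H|$.

\subsection{Consequences of saturation}

Suppose that $\rho_{xx}$ is bounded. Then $\int\lambda^{-2}d\sigma<\infty$, and
$\psi_H$ converges in norm to the \emph{same} limit $\psi_0-T^{-1}b$ as
$H\to+\infty$ and as $H\to-\infty$. From now on $\XX_p$ is the matrix formed from
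these limits, with $\xi$ along the two axes.

By Eq.~(\ref{finite}), averaged over the position of the origin, we can choose
fields $H_n\to\infty$ and finite networks exhausting the plane with the following
property. Their matrices $\XX^\pm_{n,p}$ at the fields $\pm H_n$ both converge to
$\XX_p$, almost surely and for all $p$. Redrawing finitely many of the random
parameters preserves their joint distribution, so the convergence holds after
such a redrawing too.

We first show that $\XX_p$ is almost surely invertible. Changing one parameter
$s_q$ or $\mu_q$ perturbs $B$ by a matrix of rank at most three. Hence
$\det\XX^+_{n,p}$ is a rational function of that parameter, of degree bounded
independently of $n$. Normalising the coefficients and passing to a subsequence
shows that $\det\XX_p$ agrees almost everywhere with a rational function. Such a
function vanishes identically or at finitely many points. Thus the event
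$\det\XX_p\neq0$ is almost surely unaffected by redrawing any one parameter. By
Kolmogorov's zero-one law and Eq.~(\ref{det}), it has probability one.

Let $B_n$ be the matrix of $B$ on the interior voids of the $n$th network at
field $H_n$. Reversing the field transposes it. Introduce the $2\times2$ blocks
\[
 G_n^{qp}=H_nX_qB_n^{-1}X_p^T .
\]
Redraw $\mu_p$, so that $h_p$ changes by $\tau\ne0$, and mark the new currents
with a prime. Subtracting the two sets of Kirchhoff equations gives
\begin{align*}
 \XX'^{+}_{n,q}-\XX^+_{n,q}&=-\tau\,G_n^{qp}J\,\XX'^{+}_{n,p},\\
 \XX'^{-}_{n,p}-\XX^-_{n,p}&=+\tau\,(G_n^{pp})^TJ\,\XX'^{-}_{n,p}.
\end{align*}
Since $\XX'_p$ is invertible, the first line shows that every $G_n^{qp}$
converges to a finite limit $G^{qp}$. Comparing the two lines at $q=p$ shows that
$G^{pp}$ is antisymmetric, say $G^{pp}=\gamma_pJ$. Therefore
\[
 \XX'_p=\frac{\XX_p}{1-\gamma_p\tau}
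\]
for almost every $\tau$. But $\av{s_p|\XX_p'|^2}$ is finite, so the pole
$h_p+1/\gamma_p$ cannot lie in the interval $I_p=(\pi s_p/2)I$. Almost surely,
then,
\begin{equation}\label{gamma}
 |\gamma_p|\le1/{\rm dist}(h_p,\partial I_p)\qquad\text{if }h_p\in I_p .
\end{equation}

\subsection{Four disks around a void}

Consider the four disks around one void. With positive probability their $s_p$
are so close that the four intervals $I_p$ share a point $t$. Fix a typical
configuration of this kind, and vary only the vector ${\bf h}$ of these four Hall
coefficients from its initial value ${\bf h}^0$. Let $X$ stack the four operators
$X_p$. Let $G_n$ be the $8\times8$ matrix of blocks $G_n^{qp}$ at ${\bf h}^0$, and
put $\Delta={\rm diag}[(h_p-h_p^0)J]$. Then
\[
 D_n({\bf h})\equiv\frac{\det B_n({\bf h})}{\det B_n({\bf h}^0)}
 =\det(1+G_n\Delta)
\]
converges to a polynomial $D({\bf h})$ with $D({\bf h}^0)=1$.

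We claim that $D$ vanishes at ${\bf t}=(t,t,t,t)$. Let $e$ be the unit loop
current around the central void. By Eq.~(\ref{null}) it produces no net Hall
voltage around any loop when the four coefficients are equal, so
$B_n({\bf t})e=Se$. Applying $XB_n({\bf h}^0)^{-1}$ gives
\begin{equation}\label{zero}
 (1+G_n\Delta)Xe=XB_n({\bf h}^0)^{-1}Se .
\end{equation}
For a fixed $a\in\mathbb R^8$, the function $\phi=B_n({\bf h}^0)^{-T}X^Ta$
satisfies $S(\phi,\phi)=a\cdot G_na/H_n\to0$. Hence $S(\phi,e)\to0$, which says
that the right side of Eq.~(\ref{zero}) tends to zero. Since $Xe\neq0$, we obtain
$D({\bf t})=0$.

On the other hand,
$\partial D_n/\partial h_p=D_n\,{\rm tr}[JG_n^{pp}({\bf h})]$. In the limit,
$\partial D/\partial h_p=-2\gamma_p({\bf h})D$ for almost every ${\bf h}$ near
${\bf t}$. By Eq.~(\ref{gamma}) and continuity, $|\nabla D|\le C|D|$ in a ball
around ${\bf t}$. Integrating along rays from ${\bf t}$ gives $D=0$ in that ball.
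A polynomial with $D({\bf h}^0)=1$ cannot do this, and Theorem 1 follows.

\section{A single junction of grains}\label{junction}

We turn to the mosaic, beginning with three grains that meet at a vertex. Write
${\bf j}=J\nabla u$ and ${\bf E}=H\nabla v$. Equation~(\ref{ohm}) becomes
\begin{equation}\label{uv}
 \nabla v=h\nabla u+\omega,\qquad\omega=(\rho/H)J\nabla u .
\end{equation}
The Joule heat divided by $H$ is
\[
 P\equiv\nabla u\times\nabla v=\rho|\nabla u|^2/H\ \ge0 .
\]
For a vertex $y$, let $Q_y=\int P$ and $\theta_y=\int|\omega|$, both integrals
being over the three grains at $y$. Then
\begin{equation}\label{theta}
 \theta_y^2\le CQ_y/H .
\end{equation}

Call an edge $e$ between two grains a \emph{wall} if $h$ jumps across it. Let
$m_e>0$ be the size of the jump, and direct the wall so that the larger $h$ is on
its left. At each vertex the incoming and outgoing weights $m_e$ have equal sums.
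A vertex on a wall therefore has either one incoming wall, or two incoming walls
and one outgoing wall. We call the latter a \emph{merging junction}. Directed
boundary currents of this kind are well known in inhomogeneous quantum Hall
systems~\cite{QH}. Here we derive the rules that they obey, with error bounds.

Let $\Phi_e=(U_e,V_e)$ be the average of $(u,v)$ along an edge $e$. In grain $x$,
the function $v-h_xu$ has gradient $\omega$. By the trace inequality in
$W^{1,1}$, its boundary values differ from a constant by at most $C\theta_y$ in
the mean. For two edges at $y$ with common grain $x$, this gives
\begin{equation}\label{slope}
 |V_e-V_{e'}-h_x(U_e-U_{e'})|\le C\theta_y .
\end{equation}
Subtracting the boundary values from the two sides of a wall gives
\begin{equation}\label{flat}
 m_e\int_e|u-U_e|\le C\theta_y .
\end{equation}

The remaining rule comes from $P\ge0$, in the manner of the entropy inequalities
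for conservation laws~\cite{Kruzhkov}. Let $\eta$ be the tent function that
equals 1 at $y$ and is supported on the triangle spanned by the three
neighbouring vertices. Let $\Psi$ be convex, with $\Psi'$ and $\Psi''$ bounded.
Expanding $\int\nabla[\eta\Psi'(u)]\times\nabla v=0$ and applying Green's theorem
in each grain, we find
\[
 \sum_em_e\int_e\Psi(u)\,d\eta
 =\int\eta\,\Psi''(u)P+\int\Psi'(u)\,\nabla\eta\times\omega .
\]
Along an incoming wall $\eta$ rises linearly from 0 to 1, and along an outgoing
wall it falls. With Eq.~(\ref{flat}), this yields
\begin{equation}\label{entropy}
 \Big|\sum_{\rm in}m_e\Psi(U_e)-\sum_{\rm out}m_e\Psi(U_e)
 -\int\eta\,\Psi''(u)P\Big|\le C\theta_y\sup|\Psi'| .
\end{equation}

If there is a single incoming wall $a$, let $\Psi$ approach $|u-U_a|$. The
integral is nonnegative, so
\begin{equation}\label{split}
 \sum_{\rm out}m_e|U_e-U_a|\le C\theta_y .
\end{equation}
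If walls $a$ and $b$ merge into $c$, put $\bar U=(m_aU_a+m_bU_b)/m_c$ and
$d=|U_a-U_b|$. The choice $\Psi=u$ gives $m_c|U_c-\bar U|\le C\theta_y$. Next
take $\Psi(\bar U)=0$, with $\Psi'(u)$ equal to $u-\bar U$ truncated at $\pm d$.
This gives
\begin{equation}\label{merge}
 \frac{m_am_b}{2m_c}\,d^2\le Q_y+Cd\,\theta_y .
\end{equation}

Suppose now that every wall at $y$ has $m_e\ge\delta$.
Equations~(\ref{slope}), (\ref{split}) and (\ref{merge}) show that any two walls
at $y$ satisfy
\begin{equation}\label{step}
 |\Phi_e-\Phi_{e'}|\le C_\delta F_y,\qquad F_y\equiv Q_y^{1/2}+\theta_y .
\end{equation}
The constant does not depend on $H$. This is the origin of the linear law: a
difference of order one between adjoining walls costs Joule heat of order $H$.

\section{Large mosaics}\label{large}

We take a unit mean current, $|\av{\nabla u}|=1$, and $H\ge1$. By (F1) and
Eq.~(\ref{theta}),
\begin{equation}\label{heat}
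 \rho_{xx}/H=\av P=\av{\nabla u}\times\av{\nabla v},\qquad
 \|F_y\|_2^2\le C\av P .
\end{equation}
We assume $f<1/2$ until Sec.~\ref{dominant}.

\subsection{Linear bounds}\label{bounds}

Call a wall robust if all walls at its two ends have $m_e\ge\delta$.
Appendix~\ref{appB} shows that, for small $\delta$, the robust walls have a unique
infinite component $\NN$. It also provides a stationary radius $\ell_x\ge20$, with
an exponential tail, such that $\NN$ passes within $\ell_x/2$ of grain $x$ and
contains a circuit $\Gamma_x$ around $x$ between the radii $\ell_x$ and
$2\ell_x$.

Every wall of $\NN$ inside $\Gamma_x$ is joined to $\Gamma_x$ by a path in $\NN$
that stays inside it. By Eq.~(\ref{step}), $\Phi$ varies over these walls and over
$\Gamma_x$ by at most
\[
 Z_x=C\sum_{|y-x|\le2\ell_x}F_y .
\]
H\"older's inequality gives
\begin{equation}\label{Z}
 \|\ell_x^2Z_x\|_{3/2}\le C\sum_y\|F_y\|_2\,
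 \big\|\ell_x^2\,1_{\{2\ell_x\ge|y-x|\}}\big\|_6\le C\av P^{1/2}.
\end{equation}

Let $\hat\Phi_x$ be the value of $\Phi$ on the wall of $\NN$ nearest to $x$, with
ties broken in a translation-invariant way. Its increments between neighbouring
grains are bounded by $Z_x$. It differs from the average of $(u,v)$ over grain $x$
by a stationary quantity. By (F3), its mean gradient is therefore
$(\av{\nabla u},\av{\nabla v})$, and so
\[
 1+|\av{\nabla v}|\le C\av P^{1/2}.
\]
Equation~(\ref{heat}) also gives $\av P\le|\av{\nabla v}|$. Together these yield
\begin{equation}\label{two}
 H/C\le\rho_{xx}(H)\le CH .
\end{equation}

\subsection{The strong-field limit}

Let $\WW\supset\NN$ be the infinite component of all the walls. It is unique
because of the circuits $\Gamma_x$. By a \emph{wall solution} we mean an
assignment of points $\Phi_e$ to the walls of $\WW$, up to an additive constant
and with stationary differences, that obeys three conditions:

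(i) At a vertex other than a merging junction, all walls have the same $\Phi_e$.

(ii) At a merging junction, $V_e-V_{e'}=h_x(U_e-U_{e'})$ for each pair of walls,
where $x$ is their common grain.

(iii) $\|O_x\|_{3/2}<\infty$, where $O_x$ is the oscillation of $\Phi$ over the
walls of $\WW$ within distance ${\rm dist}(x,\WW)+5$ of $x$.

Summing the three relations in (ii) gives $m_cU_c=m_aU_a+m_bU_b$. Thus each $U_e$
is a weighted average of the values immediately upstream. Each merging junction is
mapped to a triangle whose sides have prescribed slopes, much as in the T-graphs
of dimer theory~\cite{KS}. We write $\tilde\Phi_x=(\tilde U_x,\tilde V_x)$ for the
value on the wall of $\WW$ nearest to $x$, and use it to define mean gradients.
The resistivity $\rho$ appears nowhere in this problem.

\emph{Convergence.} By Eqs.~(\ref{step}), (\ref{heat}) and (\ref{two}), the
differences $\Phi_e-\Phi_{e'}$ at a vertex are bounded in mean square on the event
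that all its walls have $m_e\ge1/k$. From any sequence $H\to\infty$ we can
therefore extract a subsequence along which they converge weakly for every $k$,
and along which $F_y$ does too. Linear identities and inequalities among finitely
many of these quantities survive the limit. In particular, the limiting
differences sum to zero around circuits, and so define a field $\Phi$ on $\WW$.
Since $\|\theta_y\|_2\to0$, Eqs.~(\ref{slope}) and (\ref{split}) give (i) and
(ii). The bound by $Z_x$ also persists, with $F_y$ replaced by its limit.

For (iii) we need a maximum principle. Suppose that $U$ had a maximum inside
$\Gamma_x$ exceeding all its values on $\Gamma_x$. Let $A$ be the finite set of
starting vertices of the walls inside $\Gamma_x$ that attain it. By the averaging
property, every wall ending in $A$ also starts in $A$. Since the weights are
conserved, no wall can leave $A$ either. This is impossible, as $\WW$ is infinite
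and connected. The same holds for minima, so $U$ varies by at most $Z_x$ inside
$\Gamma_x$. By (i) and (ii), $V$ then varies by at most $C\ell_x^2Z_x$ there, and
Eq.~(\ref{Z}) gives (iii).

The increments of $\hat\Phi_x$ are uniformly integrable by Eq.~(\ref{Z}). On the
event $\ell_x\le k$ they are sums of boundedly many differences. Their means
therefore converge. By (F3), $\hat\Phi$ and $\tilde\Phi$ have the same mean
gradient. Hence $(\av{\nabla u},\av{\nabla v})$ converges along the subsequence
to the mean gradient of a wall solution.

\emph{Uniqueness.} By linearity, it is enough to show that a wall solution is
constant if $\tilde U$ has zero mean gradient. The quantity
\[
 q_y=\sum_{\rm in}m_eU_e^2-\sum_{\rm out}m_eU_e^2
\]
equals $(m_am_b/m_c)(U_a-U_b)^2$ at a merging junction of $\WW$ and vanishes at
its other vertices.

All the grains that touch $\WW$ from within one of its faces have the same $h$,
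because no wall separates consecutive ones. Let $\tilde h$ take this value
throughout the face. Then $\tilde h$ is bounded, and it jumps by $m_e$ across the
walls of $\WW$ and nowhere else. On each edge outside $\WW$, set $U_e=\tilde U_x$
for one adjacent grain $x$. With $\eta$ falling linearly from 1 at radius $L$ to 0
at radius $2L$, summation by parts gives
\[
 \sum_y\eta(y)\,q_y=\sum_x\tilde h_x\sum_{e\in\partial x}
 (U_e^2-\tilde U_x^2)\int_ed\eta .
\]
Each grain is traversed anticlockwise here, and we were free to subtract
$\tilde U_x^2$ because $\oint d\eta=0$. The right side is at most
\[
 \frac CL\sum_{|x|\le3L}\big(O_x|\tilde U_x|+O_x^2\big).
\]
The ergodic theorem gives $\sum O_x^{3/2}=O(L^2)$, and hence
$\sum O_x^2=O(L^{8/3})$. Fixing the additive constant as in (F2), we also have
$\sum O_x|\tilde U_x|=o(L^3)$. Thus $\sum\eta q_y=o(L^2)$. Since $q_y$ is
stationary and nonnegative, it vanishes. So $U$ is constant on $\WW$, and by (i)
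and (ii) so is $V$.

It follows that $\av{\nabla v}$ converges as $H\to\infty$, to a limit that is the
same for every $\rho({\bf r})$. For constant $\rho$, the tensor
$\hat\rho_{\rm eff}$ commutes with rotations by $60^\circ$. The limit therefore has
the form (\ref{main}), and Eq.~(\ref{two}) gives $\kappa>0$. This proves
Theorem 2(a).

\subsection{Exact slopes}\label{exact}

Put $z=h_*+i\kappa$ and regard plane vectors as complex numbers. The mean
gradients of a wall solution then satisfy
$\av{\nabla\tilde V}=z\av{\nabla\tilde U}$. Consider a real map
\[
 M(h)=\frac{ah+b}{ch+d},\qquad ad-bc>0,
\]
that is bounded on the range of $h$. Replacing $h$ by $M(h)$ preserves the set of
walls. It also preserves the merging junctions, since these are the vertices
around which three distinct values are in clockwise cyclic order. Hence
$(U,V)\mapsto(dU+cV,\,bU+aV)$ takes wall solutions to wall solutions, and
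\begin{equation}\label{mobius}
 z[M(h)]=M(z[h]).
\end{equation}
This is the transformation of Dykhne and Milton~\cite{Dykhne,Milton}. At finite
field it acts on $\rho$ as well, so a self-dual mixture needs tuned resistivities.
Theorem 2(a) removes that requirement. Whenever $f<1/2$ and a nontrivial $M$
preserves the distribution of $h$ alone, $z$ is its fixed point in the upper
half-plane. We give three examples, each valid for arbitrary $\rho({\bf r})$.

\emph{Three equally likely values.} Let $d_1=h_2-h_3$, and cyclically. The
equation $\sum_id_i^2(z-h_i)^2=0$ is symmetric in the three values and covariant
under $M$. Its root in the upper half-plane is thus fixed by the map that permutes
the values cyclically. This gives
\begin{equation}\label{three}
 \kappa=\frac{\sqrt3\,|d_1d_2d_3|}{d_1^2+d_2^2+d_3^2},\qquad
 h_*=\frac{h_1d_1^2+h_2d_2^2+h_3d_3^2}{d_1^2+d_2^2+d_3^2}.
\end{equation}

\emph{Four values.} Let $h_1<h_2<h_3<h_4$ have fractions
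$t,\frac12-t,t,\frac12-t$, with $0<t<\frac12$. The map
$M(h)=h_*-\kappa^2/(h-h_*)$ exchanges $h_1$ with $h_3$ and $h_2$ with $h_4$ when
\[
 h_*=\frac{h_2h_4-h_1h_3}{h_2+h_4-h_1-h_3},\qquad
 \kappa^2=(h_*-h_1)(h_3-h_*).
\]
These are therefore the limiting values, whatever $t$ may be.

\emph{Electron and hole grains.} Let $h=\pm h_0e^{\tau}$ with $h_0>0$. Take the
two signs to be equally likely, and let $\tau$ be independent of the sign,
bounded, symmetric and not constant. Then $M(h)=-h_0^2/h$ gives $h_*=0$ and
$\kappa=h_0$.

\subsection{Mosaics with a dominant phase}\label{dominant}

Let $h_0$ have probability $f\ge1/2$. Replacing $v$ by $v-h_0u$ leaves
$\rho_{xx}$ unchanged, so we may take $h_0=0$.

Suppose that $f>1/2$. By (F4), the clusters $\mathcal C$ of grains with $h\neq0$
have diameters with an exponential tail. Choose a point ${\bf r}_{\mathcal C}$ in
each. Choose also cut-offs $\eta_{\mathcal C}$ that equal 1 on $\mathcal C$ and
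have bounded gradients and disjoint supports close to $\mathcal C$. The function
\[
 u_0=\xi\cdot{\bf r}+\sum_{\mathcal C}\eta_{\mathcal C}\,
 \xi\cdot({\bf r}_{\mathcal C}-{\bf r}),\qquad\xi=\av{\nabla u},
\]
defines a square-integrable current ${\bf j}_0=J\nabla u_0$. It has the same mean
as ${\bf j}$ and vanishes wherever $h\ne0$. By (F1),
\[
 \av{\rho|{\bf j}|^2}=\av{{\bf E}\cdot{\bf j}_0}
 =\av{\rho\,{\bf j}\cdot{\bf j}_0}.
\]
Hence $\rho_{xx}\le\av{\rho|{\bf j}_0|^2}$ at all fields, which is Theorem 2(c).

Now let $f=1/2$, and suppose that $\rho_{xx}$ stayed bounded along a sequence
$H\to\infty$. A weak limit of Eq.~(\ref{uv}) would satisfy $\nabla v=h\nabla u$
with $|\av{\nabla u}|=1$. Section~\ref{junction}, with $\omega=P=0$, shows that $u$
is then constant on each circuit of walls. So $\nabla u$ integrates to zero over
the interior of any such circuit. By (F4), every point is enclosed by an interface
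between the regions $h=0$ and $h\ne0$, and these interfaces are disjoint circuits.
Thus $\nabla u$ has zero mean over the region enclosed by interfaces of diameter at
most $k$. Letting $k\to\infty$ gives $\av{\nabla u}=0$, a contradiction.

Finally, suppose that all other values have probability below $1/2$. We repeat
Sec.~\ref{bounds} for $V$ alone, now admitting every edge of a grain with $h=0$ in
addition to the walls. Two admitted edges at a vertex either are both walls or
share a grain with $h=0$. In both cases Eq.~(\ref{step}) holds for $V$, in the
second by Eq.~(\ref{slope}). Appendix~\ref{appB} covers this enlarged network. We
obtain $\av P\le|\av{\nabla v}|\le C\av P^{1/2}$, so $\av P$ is bounded.
Consequently $\av{|\omega|^2}\to0$, and the increments of $\hat V_x$ are uniformly
integrable.

By (F4), any bounded region is surrounded by a ring of grains with $h=0$, in which
$\nabla v=\omega$. Averaging over parallel closed curves in the ring, we find one
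on which $v$ varies by at most $C\int_{\rm ring}|\omega|$. The electric potential
obeys the maximum principle, so the same bound holds inside the curve. The
increments of $\hat V_x$ therefore tend to zero in probability, and hence in the
mean. Thus $\av{\nabla v}\to0$, which completes the proof of Theorem 2(b).

\section{Boundary effects}\label{boundary}

\subsection{Grain boundaries of finite width}

The linear law does not rely on perfectly sharp interfaces. Let the Hall
coefficient be altered, in any stationary and uniformly bounded way, within a
distance $w$ of the grain boundaries. Keep the unaltered $h$ in Eq.~(\ref{uv}) and
absorb the difference into $\omega$. We still have $P=\rho|\nabla u|^2/H$, and the
Cauchy--Schwarz inequality replaces Eq.~(\ref{theta}) by
\[
 \theta_y^2\le C\,(H^{-1}+wH)\,Q_y .
\]
The proof of Theorem 2(a) used $\omega$ only through $\theta_y$. For $f<1/2$, the
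bounds (\ref{two}) therefore hold uniformly for $1\le H\le1/w$, and
Eq.~(\ref{main}) holds with the same $\kappa$ and $h_*$ whenever $H\to\infty$ with
$wH\to0$. The linear range thus extends at least to a field proportional to the
ratio of grain size to boundary width. There is no conflict with the $H^{10/13}$
prediction~\cite{smooth}, which concerns $H\to\infty$ at fixed $w$.

\subsection{Electrodes}

A homogeneous square between ideal electrodes has resistance
$(\rho_{xx}^2+\rho_{xy}^2)^{1/2}$~\cite{PL05}. For a square of the effective medium
in Theorem 2(a), this is asymptotically $H|z|$. Let $h=\av h+\Delta h\,\tau$, where
$\tau$ has a fixed symmetric distribution. Mirror symmetry and Eq.~(\ref{mobius})
give $h_*=\av h$ and $\kappa=\kappa_1\Delta h$, with $\kappa_1>0$ a constant. The
two-terminal slope is then
\[
 \big(\av h^2+\kappa_1^2\,\Delta h^2\big)^{1/2}.
\]
It is set by the mean for narrow distributions and by the width for broad ones,
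like the two regimes seen in the simulations of Ref.~\onlinecite{PL05}. Only the
part due to the width belongs to the bulk $\rho_{xx}$.

\section{Conclusion}\label{conc}

We have shown that the non-saturating magnetoresistance proposed by Parish and
Littlewood is a true bulk property of their infinite network. It needs neither
electrodes nor strong disorder nor carriers of both signs. For a continuous mosaic
we have found exactly when the magnetoresistance saturates. When no value of the
Hall coefficient covers half the area, we have derived the linear law and the
convergence of the effective Hall coefficient, a quantity for which the network
simulations of Ref.~\onlinecite{PL05} did not converge. Both limits are determined
by a network of directed walls in which the local resistivities play no part.

Some questions remain open. Our argument for the disk network gives no rate of
growth, so linearity in that model still rests on simulations and effective-medium
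theory. For the mosaic, we have $\kappa$ in closed form only for distributions with
a symmetry of the kind used in Sec.~\ref{exact}. Finally, both proofs are specific
to two dimensions.

\appendix

\section{Loop currents in the disk network}\label{appA}

Let $\iota_i$ be the current entering terminal $i$ of a disk, and $\nu_i$ the
voltage between terminals $i$ and $i+1$. The impedance matrix of
Ref.~\onlinecite{PL05} gives
\[
 \nu_1/s=g(\iota_2-\iota_1)+0.35(\iota_3-\iota_4)
 +\tfrac\pi4\mu H(\iota_1+\iota_2-\iota_3-\iota_4)
\]
and its cyclic permutations, where $g$ depends on the terminal width. Substituting
$\iota_i=\psi_i-\psi_{i-1}$ and setting $\alpha_\pm=g\pm0.35$, we find
\[
 -\nu_1/s=\alpha_+(\psi_1-\psi_3)+\alpha_-(\psi_1-\psi_2+\psi_3-\psi_4)
 -\tfrac\pi2\mu H(\psi_2-\psi_4).
\]
Hence $-\sum_i\phi_i\nu_i$ is the summand in Eq.~(\ref{B}). The voltages around a
void add to zero precisely when $B(\phi,\psi)=0$ for $\phi$ supported on that void.
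Both $\alpha_\pm$ are positive, because any nonzero current in a disk dissipates
heat.

\section{The network of robust walls}\label{appB}

Call an edge admitted if it is a wall. For the last part of Sec.~\ref{dominant},
admit also the edges of grains with $h=0$. An admitted edge is robust if all walls
at its ends have $m_e\ge\delta$.

Consider an annulus with radii $2n$ and $4n$. If no circuit of admitted edges goes
round it, then by planar duality a chain of grains joined across non-admitted edges
crosses it. These grains all have the same value of $h$. Given the value at the
first grain, the grains that share it form a site percolation whose density is
bounded away from $1/2$ from below. By (F4), such a chain exists with probability
at most $Cne^{-n/C}$. For fixed $n$, the probability of a wall with $m_e<\delta$
within radius $5n$ tends to zero with $\delta$. Choosing first $n$ and then
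$\delta$, we obtain a robust circuit with probability as close to one as we wish.

Centre such annuli on a triangular lattice of spacing $3n$, and call a site good if
its annulus has a robust circuit. The circuits of adjacent good sites intersect,
since their interiors overlap and neither can contain the other. The good sites have
a range of dependence, in lattice units, that does not depend on $n$. A field with a
fixed range of dependence and a density close enough to one dominates independent
percolation of any prescribed density below one~\cite{LSS}.

The usual Peierls estimate now applies. Except with probability $Ce^{-k/C}$, the
infinite cluster of good sites comes within $k/4$ of a given point $x$ and contains
a circuit around $x$ between the radii $5k/4$ and $7k/4$. For large $k$, the robust
edges then have an infinite component that comes within $k/2$ of $x$ and contains a
circuit around $x$ between the radii $k$ and $2k$. These circuits make the infinite
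component $\NN$ unique. We take $\ell_x$ to be the least integer $k\ge20$ for which
$\NN$ has both properties.

\begin{thebibliography}{99}

\bibitem{silver} R. Xu \emph{et al.}, Nature {\bf 390}, 57 (1997);
A. Husmann \emph{et al.}, Nature {\bf 417}, 421 (2002).

\bibitem{PL03} M. M. Parish and P. B. Littlewood, Nature {\bf 426}, 162 (2003).

\bibitem{PL05} M. M. Parish and P. B. Littlewood, Phys. Rev. B {\bf 72}, 094417
(2005).

\bibitem{HPR} J. Hu, M. M. Parish, and T. F. Rosenbaum, Phys. Rev. B {\bf 75},
214203 (2007).

\bibitem{KOW} F. Kisslinger, C. Ott, and H. B. Weber, arXiv:1609.02418.

\bibitem{RLLPA} N. Ramakrishnan, Y. T. Lai, S. Lara, M. M. Parish, and S. Adam,
arXiv:1703.05478.

\bibitem{smooth} M. B. Isichenko, Rev. Mod. Phys. {\bf 64}, 961 (1992);
S. H. Simon and B. I. Halperin, Phys. Rev. Lett. {\bf 73}, 3278 (1994);
A. Fannjiang and G. Papanicolaou, J. Stat. Phys. {\bf 88}, 1033 (1997).

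\bibitem{Dykhne} A. M. Dykhne, Sov. Phys. JETP {\bf 32}, 348 (1971).

\bibitem{Milton} G. W. Milton, Phys. Rev. B {\bf 38}, 11296 (1988).

\bibitem{GS} V. Guttal and D. Stroud, Phys. Rev. B {\bf 71}, 201304 (2005).

\bibitem{MB} R. Magier and D. J. Bergman, Phys. Rev. B {\bf 74}, 094423 (2006).

\bibitem{BK} S. A. Bulgadaev and F. V. Kusmartsev, arXiv:cond-mat/0412365.

\bibitem{BM} M. Briane and G. W. Milton, SIAM J. Appl. Math. {\bf 70}, 3272
(2010).

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik,
\emph{Homogenization of Differential Operators and Integral Functionals}
(Springer, Berlin, 1994).

\bibitem{perc} H. Kesten, \emph{Percolation Theory for Mathematicians}
(Birkh\"auser, Boston, 1982); P. Nolin, arXiv:0711.4948.

\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39}, 75 (1986).

\bibitem{AM} M. Avellaneda and A. J. Majda, Commun. Math. Phys. {\bf 138}, 339
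(1991). For the role of skew-adjointness see G. Kozma and B. T\'oth,
Ann. Probab. {\bf 45}, 4307 (2017).

\bibitem{QH} A. M. Dykhne and I. M. Ruzin, Phys. Rev. B {\bf 50}, 2369 (1994);
I. M. Ruzin, N. R. Cooper, and B. I. Halperin, Phys. Rev. B {\bf 53}, 1558
(1996).

\bibitem{Kruzhkov} S. N. Kruzhkov, Math. USSR Sb. {\bf 10}, 217 (1970).

\bibitem{KS} R. Kenyon and S. Sheffield, J. Combin. Theory B {\bf 92}, 295
(2004).

\bibitem{LSS} T. M. Liggett, R. H. Schonmann, and A. M. Stacey, Ann. Probab.
{\bf 25}, 71 (1997).

\end{thebibliography}

\end{document}
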